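\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{\it Example}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\Ham}{\mathcal H}
\newcommand{\Mod}{\mathcal M}
\newcommand{\Lie}{\mathcal L}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent{\it Proof: }}
\newcommand{\epf}{\hfill$\Box$\par}

\begin{document}
\title{Poincar\'e duality for singular\\ Nambu-Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the oriented Nambu-Poisson manifolds of order $n\geq 3$ for which contraction with an $n$-cycle identifies, on every open set, the Nambu-Poisson cohomology with the canonical Nambu-Poisson homology. This happens if and only if the modular class is null and the Nambu-Poisson tensor freely generates the module of tangent $n$-vectors. Nothing is assumed about the singularities. For a real analytic structure, the second condition means that the complexified singular set has codimension at least two. We also obtain a twisted duality when the modular class is not null, and we discuss the foliated cohomology and some examples.
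\end{abstract}

\section{Introduction}

A Poisson manifold carries the cohomology of Lichnerowicz \cite{Li} and the homology of Koszul and Brylinski \cite{Ko,Br}. The link between them is the modular class \cite{W}. If this class vanishes and the manifold is oriented, the two theories are isomorphic in complementary degrees. In general, one of them has to be taken with coefficients in a module of rank one. These results are due to Evens, Lu and Weinstein \cite{ELW} and to Xu \cite{Xu}; algebraic versions can be found in \cite{Hu,LWW}. They hold whatever the singularities of the Poisson tensor, because the complexes involved are built on a vector bundle.

The situation is different for a Nambu-Poisson manifold $(M,\Lambda)$ of order $n\geq 3$ \cite{Ta}. Its modular class was defined in \cite{ILMP}. Afterwards, Ib\'a\~nez, de Le\'on, L\'opez, Marrero and Padr\'on \cite{ILLMP} introduced the Nambu-Poisson cohomology $H^*_{NP}(M)$ and the canonical Nambu-Poisson homology $H_*^{canNP}(M)$. They proved that
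\begin{equation}\label{dual}
H^k_{NP}(M)\cong H^{canNP}_{n-k}(M),\qquad 0\leq k\leq n,
\end{equation}
when the modular class is null and $\Lambda$ is {\it regular}, that is, has no zeros. In that case both spaces also agree with the foliated cohomology $H^k(\D)$ \cite[Corollary 6.7]{ILLMP}. When $\Lambda$ has zeros, the modules defining the two sides of (\ref{dual}) need not be projective. For such structures, \cite[Theorem 6.6]{ILLMP} compares the foliated cohomology with the homology of a certain subcomplex, and an example on $\R^3$ with non null modular class shows that (\ref{dual}) can fail. Monnier \cite{M1,M2} later computed $H^*_{NP}$ for large classes of singular structures of top order. The modular class has also been extended to Nambu structures on Lie algebroids \cite{DGM} and to singular foliations \cite{La}. We know of no earlier result establishing (\ref{dual}) in the presence of singular points.

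Our purpose is to remove the regularity hypothesis and to find the exact conditions for duality. The isomorphism of \cite{ILLMP} is the contraction with an $n$-cycle, and it is valid on every open subset of $M$. We call a cycle with this property a {\it fundamental cycle}. We say that $\Lambda$ is {\it saturated} if every $n$-chain of the canonical complex is $g\Lambda$ for a unique smooth function $g$. The main result (Theorem \ref{main}) is that {\it an arbitrary oriented smooth Nambu-Poisson manifold of order $n\geq3$ has a fundamental cycle if and only if its modular class is null and $\Lambda$ is saturated.} Regular structures are saturated. A real analytic structure is saturated exactly when its complexified singular set has codimension at least two. In the holomorphic category, generators of the module of tangent Nambu structures were studied by Minh and Zung \cite{MZ} (see also \cite{MoZ}), and saturation is a smooth counterpart of their notion.

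In Section 2 we describe cochains as foliated forms on the regular set, as Monnier did in top order \cite{M2}. In Section 3 we show that, for a saturated structure, the canonical complex is isomorphic to the Nambu-Poisson complex twisted by the modular cocycle. The argument is modelled on the familiar extension of sections of reflexive sheaves across codimension two. It gives the sufficiency of our conditions, and also a duality with coefficients for every non-zero analytic structure.

Sections 4 and 5 contain the proof of necessity, which is the main part of the paper. As in Dolgushev's work on deformation quantization \cite{Do}, one tries to extract an invariant volume from the cycle dual to the constant function $1$. Here this cycle has the form $h\Lambda$ on the regular set, and $h$ might blow up or vanish along the singular set. We show that $h$ is smooth by using the duality in degrees $0$ and $1$. If $h$ had zeros, the duality in the remaining degrees would produce a tangent vector field with non-zero divergence at one of its zeros, and we obtain a contradiction from the stable manifold of this field.

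Section 6 deals with the foliated cohomology. For structures defined locally by a Jacobian determinant, we prove that it takes part in the duality on all open sets only in the regular case. In order $\dim M-1$, with zeros of finite multiplicity, we compute the exact defect. Section 7 contains examples which show, in particular, that the two conditions of the main theorem are independent.

\section{Preliminaries}

Throughout, $M$ is a connected $C^\infty$ manifold of dimension $m$ with a volume form $\nu$, and $\Lambda$ is a Nambu-Poisson structure of order $n\geq3$ on $M$. We put $\varepsilon=(-1)^{n-1}$ and, in coordinates, $\partial_j=\partial/\partial x_j$. A tensor field is {\it flat} at a point if its Taylor series there is zero.

\subsection{The complexes of a Nambu-Poisson manifold}

Let $S$ be the set of zeros of $\Lambda$ and $R=M\setminus S$. An $n$-vector $\Lambda$ is Nambu-Poisson precisely when each point of $R$ has a chart in which $\Lambda=\partial_1\wedge\dots\wedge\partial_n$ \cite{AG,Ga}. In such charts $\partial_1,\dots,\partial_n$ span the characteristic foliation $\D$, which is therefore regular on $R$.

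Contractions are taken in the first arguments, and $\#\beta=i(\beta)\Lambda$ for a form $\beta$. The operator $\delta$ on multivectors is defined by $i(\delta Q)\nu=d(i(Q)\nu)$. On vector fields it is the divergence. For a $k$-vector $Q$ and a $(k-1)$-form $\alpha$ one has \cite[Proposition 5.2]{ILLMP}
\begin{equation}\label{div}
i(\alpha)\delta Q=\dv(i(\alpha)Q)+(-1)^k i(d\alpha)Q.
\end{equation}
Let $P$ be an $n$-vector and $\beta$ a form of degree less than $n$. Applying (\ref{div}) to $(i(\beta)P,\alpha)$ and to $(P,\beta\wedge\alpha)$, we get
\begin{equation}\label{leib}
\delta(i(\beta)P)=i(\beta)\delta P+\varepsilon\, i(d\beta)P.
\end{equation}

The following complexes, attached to an open set $U\subseteq M$, come from \cite{ILLMP}.

\begin{enumerate}
\item Let $\Ham(U)=\#\Omega^{n-1}(U)$, which is a Lie algebra of vector fields. Let $C^k(U)$ be the space of skew-symmetric $C^\infty(U)$-multilinear maps $\Ham(U)^k\to C^\infty(U)$. With the Chevalley-Eilenberg differential, $C^*(U)$ computes the {\it Nambu-Poisson cohomology} $H^*_{NP}(U)$.
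\item Let $\V^0_t(U)=C^\infty(U)$. For $k\geq1$, let $\V^k_t(U)$ consist of the $k$-vectors $Q$ on $U$ such that $i(\alpha)Q=0$ whenever $\alpha\in\Omega^1(U)$ and $\#\alpha=0$. We call these multivectors {\it tangent}. They are zero for $k>n$. The complex $(\V^*_t(U),\delta)$ computes the {\it canonical Nambu-Poisson homology} $H_*^{canNP}(U)$. The word {\it cycle} always refers to this complex.
\item The quotient $\Omega^*(U)/\ker\#$, with the exterior differential, computes the {\it foliated cohomology} $H^*(\D_{|U})$.
\end{enumerate}

Put $\Mod=\delta\Lambda$. The formula
\[
\theta(\#\alpha)=i(\alpha)\Mod,\qquad \alpha\in\Omega^{n-1}(M),
\]
defines a cocycle $\theta\in C^1(M)$. The modular class is null if and only if $\theta$ is a coboundary \cite[Proposition 6.1 and Remark 6.2]{ILLMP}.

\subsection{Cochains as forms on the regular set}

A section of $\D$ with compact support in $U\cap R$ belongs to $\Ham(U)$. By the usual argument with cut-off functions, every $c\in C^k(U)$ therefore induces a {\it foliated $k$-form} on $U\cap R$, that is, a section of $\bigwedge^k\D^*$. The Chevalley-Eilenberg differential becomes the differential along the leaves. We denote both by $d$.

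In the rest of this section we assume that $R$ is dense. An object defined on $U\cap R$ will be called {\it smooth on $U$} if it has a smooth extension to $U$. The extension is unique, and we use the same symbol for it. Thus $C^k(U)$ is the space of foliated $k$-forms $c$ on $U\cap R$ such that $c(X_1,\dots,X_k)$ is smooth on $U$ for all $X_j\in\Ham(U)$. Similarly, $\V_t^k(U)$ is the space of $k$-vectors on $U$ which are tangent to $\D$ on $U\cap R$. Both conditions are local.

On $U\cap R$, the map $c\mapsto i(c)\Lambda$ is a bijection from foliated $k$-forms to tangent $(n-k)$-vectors. For $k=1$ we have
\begin{equation}\label{one}
c(\#\alpha)=\varepsilon\, i(\alpha)(i(c)\Lambda),\qquad \alpha\in\Omega^{n-1}(U).
\end{equation}
Hence $\Mod=\varepsilon\, i(\theta)\Lambda$ on $R$, and (\ref{leib}) gives, for a foliated form $c$ of any degree,
\begin{equation}\label{twist}
\delta(i(c)\Lambda)=\varepsilon\, i(dc+\theta\wedge c)\Lambda\quad\mbox{ on } U\cap R.
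\end{equation}

\begin{lemma}\label{poles}
Suppose that $R$ is dense, and let $c$ be a foliated $k$-form on $U\cap R$, with $0\leq k\leq n$.

$(i)$ If $k=1$, then $c\in C^1(U)$ if and only if $i(c)\Lambda$ is smooth on $U$.

$(ii)$ Let $U$ be the domain of a chart and $\lambda$ a coefficient of $\Lambda$ in this chart. If $c\in C^k(U)$, or if $i(c)\Lambda$ is smooth on $U$, then $\lambda^nc$ is the restriction to $\D$ of a smooth $k$-form on $U$.
\end{lemma}
\pf Part $(i)$ follows from (\ref{one}). For $(ii)$, write $\lambda=\Lambda(\xi_1,\dots,\xi_n)$, where the $\xi_a$ are differentials of coordinates, and set
\[
X_a=(-1)^{n-a}\#(\xi_1\wedge\dots\wedge\widehat{\xi_a}\wedge\dots\wedge\xi_n).
\]
Then $\xi_b(X_a)=\lambda\delta_{ab}$. Let $A$ run over the increasing $k$-tuples in $\{1,\dots,n\}$, and let $A'$ be the complementary tuple. For $y\in U\cap R$ we have, as forms on $\D(y)$,
\[
\lambda^kc=\sum_A c(X_A)\,\xi_A,\qquad \lambda c=\sum_A\pm\,(i(c)\Lambda)(\xi_{A'})\,\xi_A,
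\]
where $\pm$ is the sign of the permutation $(A,A')$. Indeed, these identities are clear when $\xi_1,\dots,\xi_n$ is a basis of $\D(y)^*$, and they extend by continuity to any $n$ covectors of $\D(y)$. The first identity proves the claim when $c\in C^k(U)$, and the second when $i(c)\Lambda$ is smooth. \epf

\section{A twisted duality for saturated structures}

\begin{definition}
The structure $\Lambda$ is saturated if the map $C^\infty(M)\to\V^n_t(M)$, $g\mapsto g\Lambda$, is bijective.
\end{definition}

Injectivity means that $R$ is dense. Granted this, surjectivity means that a function $g\in C^\infty(R)$ is smooth on $M$ as soon as $g\Lambda$ is. Using cut-off functions, one sees that saturation is a local property which passes to open subsets.

\begin{lemma}\label{powers}
Let $\Lambda$ be saturated, $U$ the domain of a chart and $g\in C^\infty(U\cap R)$. If $\lambda^ng$ is smooth on $U$ for every coefficient $\lambda$ of $\Lambda$, then $g$ is smooth on $U$.
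\end{lemma}
\pf Let $I$ be the ideal of $C^\infty(U)$ generated by the coefficients. For $N$ large, every element of $I^Ng$ is smooth on $U$. If this holds for some $N\geq1$ and $\psi\in I^{N-1}$, then $\psi g\Lambda$ is smooth, and hence so is $\psi g$. We conclude by descending induction on $N$. \epf

Denote by $H^*_{NP}(U;\theta)$ the cohomology of $C^*(U)$ with the differential $c\mapsto dc+\theta\wedge c$.

\begin{theorem}\label{twisted}
Let $\Lambda$ be saturated. For every open set $U$ and $0\leq k\leq n$, the map $c\mapsto i(c)\Lambda$ is an isomorphism of $C^k(U)$ onto $\V_t^{n-k}(U)$. It induces an isomorphism
\[
H^k_{NP}(U;\theta)\cong H^{canNP}_{n-k}(U).
\]
\end{theorem}
\pf We must show that a foliated $k$-form $c$ on $U\cap R$ lies in $C^k(U)$ if and only if $i(c)\Lambda$ is smooth on $U$. We may work in a chart. Under either assumption, Lemma \ref{poles} shows that $\lambda^ni(c)\Lambda$ and $\lambda^nc(X_1,\dots,X_k)$ are smooth, for every coefficient $\lambda$ of $\Lambda$ and all $X_j\in\Ham(U)$. By Lemma \ref{powers}, $i(c)\Lambda$ and $c(X_1,\dots,X_k)$ are smooth too. The last assertion follows from (\ref{twist}). \epf

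We now give a practical criterion for saturation. Let $\E_x$ be the ring of smooth germs at $x$, and $I_x\subseteq\E_x$ the ideal generated by the coefficients of $\Lambda$. We use Malgrange's theorem that the ring of smooth germs at a point of $\R^m$ is flat over the ring of real analytic germs \cite[Chapter VI]{Ma}.

\begin{proposition}\label{crit}
$(i)$ Suppose that, for each $x\in S$, the ideal $I_x$ contains two germs which are analytic and relatively prime in some smooth chart. Then $\Lambda$ is saturated. The hypothesis holds at $x$ if $\dim\E_x/I_x<\infty$, or if two coefficients of $\Lambda$ have independent differentials at $x$.

$(ii)$ A real analytic structure is saturated if and only if, at every point of $S$, the zero set of its complexification has complex codimension at least two.
\end{proposition}
\pf $(i)$ Let $f_1,f_2$ be the two germs. The set $R$ contains $\{f_1\neq0\}$, so it is dense near $x$. If $g\Lambda$ is smooth, then $u_j=gf_j$ is smooth and $f_2u_1=f_1u_2$. The analytic solutions of this equation are the multiples of $(f_1,f_2)$. By flatness, $(u_1,u_2)=v(f_1,f_2)$ with $v\in\E_x$, and $v$ extends $g$. In the two special cases one takes powers of two coordinates centred at $x$, or the two coefficients, used as coordinates.

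$(ii)$ The codimension in question is the height of the ideal generated by the coefficients in the factorial ring of real analytic germs. If it is at least two, the ideal contains two relatively prime elements and $(i)$ applies. Otherwise, either $\Lambda=0$, or $\Lambda=\phi\Lambda_0$ near some point $x$, with $\phi$ and $\Lambda_0$ analytic and $\phi(x)=0$. In the latter case $g=1/\phi$ is not smooth near $x$, although $g\Lambda$ is. \epf

For analytic structures, one can dispense with saturation by enlarging the Lie algebra. The Lie algebra $\V_t^1(M)$ acts on $\V_t^n(M)$ by $X\cdot Q=\Lie_XQ+(\dv X)Q$. Let $H^*(\V^1_t(M);\V^n_t(M))$ be the cohomology of the corresponding skew-symmetric $C^\infty(M)$-multilinear cochains.

\begin{corollary}
For every real analytic Nambu-Poisson structure $\Lambda\neq0$ and $0\leq k\leq n$,
\[
H^k(\V^1_t(M);\V^n_t(M))\cong H_{n-k}^{canNP}(M).
\]
\end{corollary}
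\pf A cochain is the same as a foliated form $c$ on $R$ such that $c(X_1,\dots,X_k)\Lambda$ is smooth for all tangent vector fields $X_j$. Since $X\cdot\Lambda=\theta(X)\Lambda$ on $R$, the differential is $dc+\theta\wedge c$. By (\ref{twist}), it suffices to see that $c$ is a cochain if and only if $i(c)\Lambda$ is smooth. One implication follows from
\[
c(X_1,\dots,X_k)\Lambda=X_1\wedge\dots\wedge X_k\wedge i(c)\Lambda .
\]
For the other, write locally $\Lambda=\phi\Lambda_0$, where $\phi$ is a greatest common divisor of the coefficients. By density, $\Lambda_0$ is a Nambu-Poisson structure with the same tangent multivectors as $\Lambda$. It is saturated on a small neighbourhood, by Proposition \ref{crit}. Hence, if $c$ is a cochain, the functions $\phi\, c(X_1,\dots,X_k)$ are smooth, and $\phi c$ is a Nambu-Poisson cochain of $\Lambda_0$. By Theorem \ref{twisted}, $i(c)\Lambda=i(\phi c)\Lambda_0$ is smooth. \epf

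\section{Tangent vector fields with non-zero divergence}

The first lemma of this section produces vector fields from a homological assumption. The second one will be used to rule them out. Recall that, at a zero of a vector field, the divergence is the trace of the linear part.

Suppose that $R$ is dense and that $P$ is an $n$-cycle on $M$ with no zeros in $R$. The form $\omega=i(P)\nu$ is closed, and a vector field $X$ is tangent if and only if $i(X)\omega=0$. Consequently,
\begin{equation}\label{inv}
\Lie_X\omega=0\quad\mbox{ for every tangent vector field }X.
\end{equation}

\begin{lemma}\label{test}
Assume that $R$ is dense and that there is an $n$-cycle on $M$ with no zeros in $R$. Let $F\subseteq M$ be a non-empty set such that every cycle on every open set $U$ is homologous to a cycle vanishing on $F\cap U$. Then there are a point $x\in F$, an open neighbourhood $U$ of $x$ and a field $X\in\V^1_t(U)$ such that
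\[
X=0\ \mbox{ on } F\cap U,\qquad (\dv X)(x)\neq0 .
\]
\end{lemma}
\pf Let $E_y\subseteq T_yM$ be the space of values at $y$ of the tangent vector fields defined near $y$. As $R$ is dense, $\dim E_y\leq n$. Choose $x\in F$ such that $r=\dim E_x$ is maximal among the points of $F$.

We first construct a chart centred at $x$ in which $\partial_1,\dots,\partial_r$ are tangent. Suppose that $\partial_1,\dots,\partial_j$ are tangent, with $0\leq j<r$. By (\ref{inv}), the form $\omega$ involves neither $x_1,\dots,x_j$ nor their differentials. Take a tangent field whose value at $x$ is not in the span of $\partial_1,\dots,\partial_j$. Delete its first $j$ components and put $x_1=\dots=x_j=0$ in the others. The new field still annihilates $\omega$ and is not zero at $x$. A change of the variables $x_{j+1},\dots,x_m$ turns it into $\partial_{j+1}$, which completes the induction.

Let $U$ be the domain of this chart. By the maximality of $r$,
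\begin{equation}\label{span}
E_y=\langle\partial_1,\dots,\partial_r\rangle\quad\mbox{ for all } y\in F\cap U.
\end{equation}
Write $\nu=\rho\, dx_1\wedge\dots\wedge dx_m$, and put
\[
Q=\rho^{-1}\partial_1\wedge\dots\wedge\partial_r,\qquad \alpha=dx_1\wedge\dots\wedge dx_r,
\]
empty products being equal to $1$. Then $Q$ is tangent and $i(Q)\nu$ is closed, so $Q$ is a cycle. By hypothesis $Q=Q'+\delta T$, where $T\in\V_t^{r+1}(U)$ and $Q'$ vanishes on $F\cap U$.

The field $X=i(\alpha)T$ is tangent, and $X(x_j)=0$ for $j\leq r$. By (\ref{span}), it vanishes on $F\cap U$. Finally, (\ref{div}) gives $(\dv X)(x)=(i(\alpha)\delta T)(x)=1/\rho(x)$. \epf

We shall use the (strong) stable manifold theorem in the following form (see \cite[Section 5]{HPS}). Let $X$ be a smooth vector field with $X(0)=0$, and let $b>0$. Then there is a $C^\infty$ submanifold $W$ through $0$, invariant under the forward flow, which is tangent at $0$ to the sum of the generalized eigenspaces of $DX(0)$ with eigenvalues of real part less than $-b$. The orbits in $W$ are $O(e^{-bt})$ as $t\to+\infty$.

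\begin{lemma}\label{dyn}
Let $X$ be a vector field and $\omega$ a differential form on a neighbourhood of $0\in\R^m$, with $X(0)=0$, $\operatorname{tr}DX(0)\neq0$ and $\Lie_X\omega=0$.

$(i)$ If $\omega$ is flat at $0$, then it is flat at some point where $X\neq0$.

$(ii)$ Suppose that $\omega$ is nowhere flat and that $\omega=h\eta$, where $\eta$ is a smooth form and $h$ is a smooth function with $h(0)=0$. Then $h$ vanishes at some point where $X\neq0$.
\end{lemma}
\pf Replacing $X$ by $-X$ if necessary, we may assume that $A=DX(0)$ has an eigenvalue with negative real part. Let $W$ be the stable manifold associated with all such eigenvalues, and let $\varphi_t$ be the flow. Take $p\in W\setminus\{0\}$ and put $\gamma(t)=\varphi_t(p)$. Then $X$ does not vanish along $\gamma$, and $|\gamma(t)|=O(e^{-bt})$ for some $b>0$.

All derivatives of $X$ are bounded along $\gamma$. By the variational equations and Gronwall's inequality, each derivative of $\varphi_t$ at $p$ grows at most exponentially in $t$. Let $j^s\omega$ denote the collection of the derivatives of order at most $s$ of the coefficients of $\omega$. Since $\omega=\varphi_t^*\omega$ near $p$, for every $s$ there is a constant $C_s$ such that
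\begin{equation}\label{jets}
|j^s\omega(p)|\leq C_se^{C_st}\,|j^s\omega(\gamma(t))|,\qquad t\geq0.
\end{equation}
If $\omega$ is flat at $0$, the right-hand side tends to zero. This proves $(i)$.

To prove $(ii)$, assume that $h\neq0$ wherever $X\neq0$. Let $s$ be the order of vanishing of $\omega$ at $p$. It is also the order of $\omega$ at $\gamma(t)$, and hence that of $\eta$, because $h(\gamma(t))\neq0$. Therefore $j^s\omega(\gamma(t))=h(\gamma(t))\,j^s\eta(\gamma(t))$. Now (\ref{jets}) gives $|h(\gamma(t))|\geq Ce^{-C_st}$ with $C>0$. It follows that
\begin{equation}\label{nonflat}
h_{|W}\mbox{ is not flat at }0.
\end{equation}

We pass to Taylor series at $0$, denoted by a hat. In the factorial ring $\R[[x_1,\dots,x_m]]$, write $\hat\omega=f\omega_0$, where the coefficients of $\omega_0$ have no common factor. From
\[
\hat X(f)\,\omega_0+f\Lie_{\hat X}\omega_0=0
\]
we see that $f$ divides $\hat X(f)$. By the Leibniz rule, every irreducible factor $\phi$ of $f$ then divides $\hat X(\phi)$. As $\hat h$ divides $f$, there is a formal series $a$ with $\hat X(\hat h)=a\hat h$. Together with $\Lie_X(h\eta)=0$, this yields
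\begin{equation}\label{eigen}
\hat X(\hat h)=a\hat h,\qquad \Lie_{\hat X}\hat\eta=-a\hat\eta .
\end{equation}

Consider the Lie derivative along the linear field defined by $A$, acting on $q$-forms whose coefficients are homogeneous polynomials of degree $l$. Its eigenvalues are sums of $l+q$ eigenvalues of $A$. Restrict the first equation of (\ref{eigen}) to $W$ and take the terms of lowest degree. By (\ref{nonflat}) and $h(0)=0$, the real number $a(0)$ is a non-empty sum of eigenvalues with negative real part. Thus $a(0)<0$.

If $A$ had an eigenvalue with positive real part, the same reasoning applied to $-X$ would give $a(0)>0$. So all the eigenvalues of $A$ have non-positive real part. But the terms of lowest degree in the second equation of (\ref{eigen}) show that $-a(0)$ is a sum, possibly empty, of eigenvalues of $A$. Hence $a(0)\geq0$, which is a contradiction. \epf

\section{Characterization of the duality}

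\subsection{Fundamental cycles}

The spaces in (\ref{dual}) are often infinite-dimensional, so that an abstract isomorphism between them says little. As in the classical Poincar\'e duality, we ask for an isomorphism given by a cap product. The contraction of a cochain with an $n$-cycle is defined a priori only on $R$. We therefore use the following formulation, which requires nothing at the level of complexes.

\begin{definition}\label{fund}
Let $P\in\V_t^n(M)$ satisfy $\delta P=0$. A class in $H^k_{NP}(U)$ and a class in $H_{n-k}^{canNP}(U)$ are $P$-dual if they have representatives $c$ and $Q$ with $Q=i(c)P$ on $U\cap R$. We call $P$ a fundamental cycle if, for every open set $U$ and every $k\in\{0,\dots,n\}$, this relation is the graph of a bijection $H^k_{NP}(U)\to H_{n-k}^{canNP}(U)$.
\end{definition}

The existence of a fundamental cycle does not depend on $\nu$, since one may replace $(\nu,P)$ by $(f\nu,P/f)$. For a regular structure with $\theta=df$, the isomorphism of \cite{ILLMP} is the one given by $P=e^{-f}\Lambda$.

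In the next three lemmas, $P$ is a fundamental cycle.

\begin{lemma}\label{first}
The set $R$ is dense, and $P=h\Lambda$ on $R$, where $h\in C^\infty(R)$ has no zeros. Moreover, for every open set $U$:

$(i)$ if $c\in C^1(U)$ is a cocycle, then $i(c)P$ is smooth on $U$;

$(ii)$ if $g\in C^\infty(U\cap R)$ is such that $gP$ and $i(dg)\Lambda$ are smooth on $U$, then $g$ is smooth on $U$.
\end{lemma}
\pf On a non-empty open set $U\subseteq S$ we would have $H^0_{NP}(U)=C^\infty(U)$ and $\V^n_t(U)=0$. Hence $R$ is dense. There are no non-zero $n$-boundaries, so the duality for $k=0$ implies that
\begin{equation}\label{zero}
\mbox{every $n$-cycle on $U$ is of the form $vP$, with $v\in C^\infty(U)$.}
\end{equation}
Near a point of $R$, write $\Lambda=\partial_1\wedge\dots\wedge\partial_n$ and $\nu=\rho\,dx_1\wedge\dots\wedge dx_m$. Then $\rho^{-1}\Lambda$ is a cycle without zeros. By (\ref{zero}), $P$ has no zeros in $R$.

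$(i)$ The class of $c$ is $P$-dual to some class. So $i(c+du)P$ is smooth on $U$ for some $u\in C^\infty(U)$, and $i(du)P$ is smooth as well.

$(ii)$ By Lemma \ref{poles}, $dg$ is a cocycle in $C^1(U)$. By (\ref{leib}), $i(dg)P=\varepsilon\,\delta(gP)$ is a boundary. The class of $dg$ is thus $P$-dual to zero, and so $dg=du$ along the leaves for some $u\in C^\infty(U)$. Then $(g-u)P$ is an $n$-cycle on $U$. By (\ref{zero}), $g=u+v$ on $U\cap R$, with $v\in C^\infty(U)$. \epf

\begin{lemma}\label{second}
The function $h$ is smooth on $M$, and $\Lambda$ is nowhere flat.
\end{lemma}
\pf From $\delta(h\Lambda)=0$ and (\ref{twist}) we obtain the identity of foliated forms
\begin{equation}\label{dh}
dh=-h\theta\quad\mbox{ on }R.
\end{equation}
By Lemma \ref{first}$(i)$, $i(dh)\Lambda=-i(\theta)P$ is smooth on $M$. For $u\in C^\infty(M)$, so is
\[
i(d(uh))\Lambda=u\,i(dh)\Lambda+i(du)P.
\]
By Lemma \ref{poles}, $dh$ and $d(uh)$ are cocycles in $C^1(M)$. Applying Lemma \ref{first}$(i)$ to both, we find that
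\[
i(du)(hP)=i(d(uh))P-u\,i(dh)P
\]
is smooth. Since $u$ is arbitrary, $hP$ is smooth. Lemma \ref{first}$(ii)$, with $g=h$, now shows that $h$ is smooth.

Suppose that $\Lambda$ is flat at a point. In a chart centred there, take $g=(x_1^2+\dots+x_m^2)^{-1}$. Then $gP=gh\Lambda$ and $i(dg)\Lambda$ are smooth, while $g$ is not. This contradicts Lemma \ref{first}$(ii)$. \epf

We now have $P=h\Lambda$ on the whole of $M$. Let $Z=h^{-1}(0)$, which is a subset of $S$. A cochain may have poles along $S$, and these could conceivably cancel the zeros of $h$. The next lemma excludes this.

\begin{lemma}\label{third}
If $c\in C^k(U)$ and $Q=i(c)P$ is smooth on $U$, then $Q$ vanishes on $Z\cap U$.
\end{lemma}
\pf Assume that $h(x)=0$ and $Q(x)\neq0$. We work in the ring $\E_x$, in a chart where $\nu=dx_1\wedge\dots\wedge dx_m$. By Lemma \ref{poles}$(ii)$, for each coefficient $\lambda$ of $\Lambda$ there is a smooth form $\beta$ with $\lambda^nQ=h\,\#\beta$. One coefficient of $Q$ is a unit of $\E_x$, so
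\begin{equation}\label{rad}
\lambda^n\in(h)\quad\mbox{ for every coefficient $\lambda$ of $\Lambda$.}
\end{equation}

We claim that every coefficient $\mu$ of $\Mod$ also has a power in $(h)$. We have $\mu=i(\alpha)\Mod$, where $\alpha$ is a product of $n-1$ differentials of coordinates. Put $X=\#\alpha=\sum_l X^l\partial_l$. From (\ref{div}), (\ref{dh}) and (\ref{rad}),
\begin{equation}\label{three}
\mu=\sum_l\partial_lX^l,\qquad X(h)+\mu h=0,\qquad (X^l)^n\in(h).
\end{equation}
If the claim fails, there is a prime ideal $\mathfrak p\subset\E_x$ with $h\in\mathfrak p$ and $\mu\notin\mathfrak p$. Let $K$ be the field of fractions of $\E_x/\mathfrak p$, which has characteristic zero. Consider the Taylor expansion at $\mathfrak p$,
\[
\tau:\E_x\to K[[z_1,\dots,z_m]],\qquad
\tau(f)=\sum_{\kappa\in\mathbb N^m}(\partial^\kappa f\bmod\mathfrak p)\,\frac{z^\kappa}{\kappa!}.
\]
It is a ring homomorphism which commutes with partial derivatives, and $\tau(f)$ is a unit exactly when $f\notin\mathfrak p$.

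By (\ref{three}), all the $X^l$ lie in $\mathfrak p$, while $\partial_jX^j\notin\mathfrak p$ for some $j$. Hence $\phi=\tau(X^j)$ has order one, and it is a prime element of the factorial ring $K[[z]]$. The series $\tau(h)$ is a non-unit dividing $\phi^n$. So $\tau(h)=\phi^eu$, with $e\geq1$ and $u$ a unit. Since $\tau(h)$ divides each $\tau(X^l)^n$, we can write $\tau(X)=\phi Y$ for a formal vector field $Y$. The first two equations of (\ref{three}) now give, modulo $\phi$,
\[
\tau(\mu)\equiv Y(\phi),\qquad e\,Y(\phi)+\tau(\mu)\equiv0 .
\]
Thus $\phi$ divides $(e+1)\tau(\mu)$, which is a unit. This contradiction proves the claim.

Let $J\subseteq\E_x$ be the ideal generated by the coefficients of $\Lambda$ and of $\Mod$. By (\ref{rad}) and the claim, there is a least integer $N$ with $J^N\subseteq(h)$. As $h(x)=0$, we have $N\geq1$. Choose $\psi\in J^{N-1}\setminus(h)$, and put $g=\psi/h$ at the points of $R$ near $x$. Then $g\Lambda$ and $g\Mod$ are smooth near $x$. Consequently, so are $gP$ and
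\[
i(dg)\Lambda=\varepsilon\,(\delta(g\Lambda)-g\Mod).
\]
By Lemma \ref{first}$(ii)$, $g$ is smooth near $x$. Hence $\psi\in(h)$, contrary to its choice. \epf

\subsection{The duality theorem}

\begin{theorem}\label{main}
Let $(M,\Lambda)$ be any oriented Nambu-Poisson manifold of order $n\geq3$. The following conditions are equivalent:
\begin{enumerate}
\item[$(i)$] $(M,\Lambda)$ has a fundamental cycle.
\item[$(ii)$] The modular class of $(M,\Lambda)$ is null and $\Lambda$ is saturated.
\end{enumerate}
When they hold, the fundamental cycles are exactly the cycles $h\Lambda$ with $h\in C^\infty(M)$ nowhere zero. Contraction with any of them is an isomorphism of complexes $(C^*(U),d)\to(\V_t^{n-*}(U),\varepsilon\delta)$, for every open set $U$. In particular,
\[
H^k_{NP}(M)\cong H^{canNP}_{n-k}(M),\qquad 0\leq k\leq n.
\]
\end{theorem}
\pf Assume $(ii)$, and write $\theta=df$. By (\ref{twist}), $e^{-f}\Lambda$ is a cycle. Let $P=h\Lambda$ be any cycle with $h$ smooth and nowhere zero. By Theorem \ref{twisted}, $c\mapsto i(c)P$ is a bijection $C^k(U)\to\V_t^{n-k}(U)$. By (\ref{leib}), $\delta(i(c)P)=\varepsilon\,i(dc)P$. So we have an isomorphism of complexes, and $P$ is a fundamental cycle.

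Conversely, let $P$ be a fundamental cycle. By Lemmas \ref{first} and \ref{second}, $R$ is dense and $P=h\Lambda$, with $h$ smooth and $Z=h^{-1}(0)\subseteq S$. By Definition \ref{fund}, every cycle on an open set $U$ is homologous to a cycle of the form $i(c)P$. By Lemma \ref{third}, the latter vanishes on $Z\cap U$. Therefore Lemma \ref{test} applies to every non-empty subset $F$ of $Z$. The vector field that it provides preserves $\omega=i(P)\nu$, by (\ref{inv}).

First let $F$ be the set of points where $\omega$ is flat. It is contained in $Z$, because $\Lambda$ is nowhere flat. If $F\neq\emptyset$, Lemma \ref{test} gives a field near a point $x\in F$ which vanishes on $F$ and has non-zero divergence at $x$. This contradicts Lemma \ref{dyn}$(i)$. So $\omega$ is nowhere flat.

Next let $F=Z$. If $Z\neq\emptyset$, Lemma \ref{test} gives a field near a point $x\in Z$ which vanishes at the zeros of $h$ and has non-zero divergence at $x$. This contradicts Lemma \ref{dyn}$(ii)$, with $\eta=i(\Lambda)\nu$.

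Hence $h$ has no zeros. By (\ref{dh}), $\theta=-d\log|h|$, so the modular class is null. Finally, let $g\in C^\infty(R)$ be such that $g\Lambda$ is smooth on $M$. Then $gP$ and $i(dg)\Lambda=\varepsilon h^{-1}\delta(gP)$ are smooth. By Lemma \ref{first}$(ii)$, $g$ is smooth on $M$. Thus $\Lambda$ is saturated. \epf

Theorem \ref{main} and Proposition \ref{crit} give the following result.

\begin{corollary}\label{analytic}
An oriented real analytic Nambu-Poisson manifold of order $n\geq3$ has a fundamental cycle if and only if its modular class is null and, at every singular point, the zero set of the complexification of $\Lambda$ has codimension at least two.
\end{corollary}

If the modular class is null, we can choose $\nu$ so that $\delta\Lambda=0$. In this case a lack of saturation is already visible on $M$ itself, in the first two degrees.

\begin{proposition}\label{five}
If $R$ is dense and $\delta\Lambda=0$, contraction with $\Lambda$ gives an exact sequence
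\[
0\to H^0_{NP}(M)\to H_n^{canNP}(M)\to\frac{\V^n_t(M)}{C^\infty(M)\Lambda}
\to H^1_{NP}(M)\to H_{n-1}^{canNP}(M)\to0 .
\]
Thus it is an isomorphism in degrees $0$ and $1$ if and only if $\Lambda$ is saturated, and then it is an isomorphism in all degrees.
\end{proposition}
\pf Contraction with $\Lambda$ embeds $C^\infty(M)$ in $\V_t^n(M)$. By Lemma \ref{poles}$(i)$ and (\ref{leib}), it identifies the space $Z^1$ of $1$-cocycles with the space $Z_{n-1}$ of $(n-1)$-cycles. We obtain an injective morphism from the two-term complex $d:C^\infty(M)\to Z^1$ to the two-term complex $\varepsilon\delta:\V^n_t(M)\to Z_{n-1}$. Its long exact sequence is the one in the statement. The last assertion follows from this sequence and Theorem \ref{main}. \epf

\section{Comparison with the foliated cohomology}

Assume that $\delta\Lambda=0$. By (\ref{leib}), $\#$ induces maps
\begin{equation}\label{fol}
H^k(\D_{|U})\longrightarrow H^{canNP}_{n-k}(U),
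\end{equation}
which are isomorphisms if $\Lambda$ is regular \cite{ILLMP}. For this part of the duality, saturation cannot replace regularity.

\begin{theorem}\label{jac}
Suppose that $R$ is dense and that $i(\Lambda)\nu$ is locally of the form $df_1\wedge\dots\wedge df_{m-n}$. Then the maps (\ref{fol}) are surjective for all $U$ and $k$ if and only if $\Lambda$ is regular.
\end{theorem}
\pf Suppose that the maps are surjective and that $S\neq\emptyset$. Every multivector $\#\beta$ vanishes on $S$. By Lemma \ref{test}, near some $x\in S$ there is a tangent field $X$ which vanishes on $S$ and whose linear part $A$ at $x$ has non-zero trace.

Some non-trivial linear combination $f$ of the $f_j$ has a critical point at $x$. We have $X(f)=0$. The critical points of $f$ lie in $S$, so they are zeros of $X$. By the splitting lemma, there are coordinates $(v,w)$ centred at $x$ such that
\[
f=f(x)+\sum_j\pm v_j^2+f_0(w),\qquad f_0(w)=O(|w|^3).
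\]
The quadratic terms of the equation $X(f)=0$ show that $A$ is skew-symmetric for the Hessian of $f$. Hence $A$ preserves the kernel $N=\{v=0\}$ of the Hessian and has zero trace on $T_xM/N$. So $\operatorname{tr}A_{|N}\neq0$.

Let $X_0$ be the vector field on $\{v=0\}$ formed by the $w$-components of $X$. Its linear part is $A_{|N}$, it satisfies $X_0(f_0)=0$, and it vanishes at the critical points of $f_0$. Let $b>0$ be the largest absolute value of the real part of an eigenvalue of $A_{|N}$. Changing the sign of $X$ if necessary, we may assume that $-b$ is such a real part. Denote the flow of $X_0$ by $\varphi_t$. By the strong stable manifold theorem, there is a point $p$ with $X_0(p)\neq0$ and $|\varphi_t(p)|=O(e^{-3bt/4})$.

The coefficient matrix of the variational equation along this orbit tends to $A_{|N}$, whose eigenvalues have real part at most $b$. Therefore $|D\varphi_t(p)|=O(e^{5bt/4})$. Since $f_0\circ\varphi_t=f_0$, we get
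\[
|df_0(p)|\leq C\,|\varphi_t(p)|^2\,|D\varphi_t(p)|=O(e^{-bt/4}).
\]
So $p$ is a critical point of $f_0$, which contradicts $X_0(p)\neq0$. \epf

When $m=n+1$, the local form required in Theorem \ref{jac} follows from $\delta\Lambda=0$. We do not know whether it can be omitted when $m\geq n+2$. For $m=n+1$ and zeros of finite multiplicity, the failure of (\ref{fol}) can be measured exactly.

\begin{proposition}
Let $m=n+1$ and $\delta\Lambda=0$. Suppose that $S$ is finite and that $\mu_x=\dim\E_x/I_x$ is finite for all $x\in S$. Then
\[
H^k(\D)\cong H^k_{NP}(M)\cong H_{n-k}^{canNP}(M),\qquad 0\leq k<n,
\]
and $H^n(\D)$ is a subspace of codimension $\sum_{x\in S}\mu_x$ in $H^n_{NP}(M)\cong H_0^{canNP}(M)$.
\end{proposition}
\pf By Proposition \ref{crit}, Theorem \ref{main} applies. Consider the $1$-form $\omega=i(\Lambda)\nu$. The map $Q\mapsto i(Q)\nu$ identifies $\V^j_t(M)$ with the space of $(m-j)$-forms $\eta$ such that $\omega\wedge\eta=0$. It identifies $\#\Omega^{n-j}(M)$ with $\omega\wedge\Omega^{n-j}(M)$.

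We use the smooth version of de Rham's division theorem \cite{Mou} (see also \cite{Ja}): near a zero of finite multiplicity of a $1$-form $\omega$, every form $\eta$ of degree less than $m$ with $\omega\wedge\eta=0$ is a multiple of $\omega$. With a partition of unity, this gives $\V_t^j(M)=\#\Omega^{n-j}(M)$ for $j\geq1$. Hence $\#$ embeds the foliated complex in the canonical one, and the quotient is $\bigoplus_{x\in S}\E_x/I_x$, placed in degree $j=0$. The long exact sequence completes the proof. \epf

For instance, a Morse function $f$ on a compact oriented manifold of dimension $n+1$ defines a structure by $i(\Lambda)\nu=df$. It satisfies (\ref{dual}) in all degrees, and the codimension of $H^n(\D)$ in $H^n_{NP}(M)$ is the number of critical points of $f$.

\section{Some singular examples}

In this section $\nu$ is the Euclidean volume form.

\begin{example}{\rm
A null modular class does not imply (\ref{dual}), even as an abstract isomorphism. On $\R^4$, with coordinates $(x_1,x_2,x_3,y)$, let
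\[
\Lambda=y\,\partial_1\wedge\partial_2\wedge\partial_3 .
\]
Then $\delta\Lambda=0$, and the canonical complex is the de Rham complex of $\R^3$ with the parameter $y$. So $H_2^{canNP}(\R^4)=0$, and the $3$-cycles are the multivectors $g(y)\,\partial_1\wedge\partial_2\wedge\partial_3$. Restriction to $y=0$ identifies the middle term in Proposition \ref{five} with $C^\infty(\R^3)$. It follows that $H^1_{NP}(\R^4)\cong C^\infty(\R^3)/\R$, which has infinite dimension.}
\end{example}

\begin{example}{\rm
The complex codimension in Corollary \ref{analytic} cannot be replaced by the real one. On $\R^{n+1}$, let $f=x_1^2+\dots+x_{n+1}^2$, and define $\Lambda$ by $i(\Lambda)\nu=df$. The structures $\Lambda$ and $f\Lambda$ have the same characteristic foliation, they vanish only at the origin, and their modular classes are null. The first has a fundamental cycle and the second does not.}
\end{example}

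\begin{example}{\rm
Saturation does not imply that the modular class is null, and Definition \ref{fund} cannot be restricted to $U=M$. On $\R^4$, with coordinates $(x_1,x_2,y_1,y_2)$, let
\[
Y=y_1\frac{\partial}{\partial y_1}-2y_2\frac{\partial}{\partial y_2},\qquad \Lambda=\partial_1\wedge\partial_2\wedge Y .
\]
This structure is saturated, by Proposition \ref{crit}, so Theorem \ref{twisted} applies to it. Its modular class is not null, because $\Mod=-\partial_1\wedge\partial_2$ does not vanish on $S$.

The $3$-vector $P=y_1\Lambda$ is a cycle, and $c\mapsto i(c)P$ identifies $C^*(\R^4)$ with the subcomplex $y_1\V_t^*(\R^4)$. The tangent multivectors form the exterior algebra on $\partial_1,\partial_2,Y$. Thus the canonical complex is, up to signs, the Koszul complex of the commuting operators $\partial_1$, $\partial_2$, $Y-1$ on $C^\infty(\R^4)$. Modulo $y_1$, the operator $1-Y$ becomes $1+2y_2\,\partial/\partial y_2$, which has the inverse
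\[
g\mapsto\int_0^1g(x_1,x_2,s^2y_2)\,ds .
\]
Hence the quotient complex is acyclic, and contraction with $P$ gives (\ref{dual}) on $\R^4$. By Theorem \ref{main}, no cycle does so on all open subsets.}
\end{example}

\end{document}
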